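# Wild Collisions and the Number of Exceptional Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polynomial over a finite field $\mathbb F_q$ is exceptional if it permutes infinitely many finite extensions of $\mathbb F_q$. Every such polynomial is a composition of indecomposable ones, and these have recently been classified. The classification does not yet count the exceptional polynomials, because different compositions may collide. When the characteristic divides the degree, Ritt's theorems do not describe these collisions.

We determine which sets of indecomposable exceptional polynomials occur as left components of one polynomial, and we give a normal form for the smallest such polynomial. This yields an explicit Dirichlet series for the number of exceptional polynomials of every degree over every finite field. In particular, it solves the problem of Lidl and Mullen on the number of permutation polynomials of degree $n$ for all $n$ and all $q\ge n^4$.

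## 1 Introduction

A polynomial $f\in\mathbb F_q[x]$ is a *permutation polynomial* if it induces a bijection of $\mathbb F_q$. It is *exceptional* if it induces a bijection of infinitely many finite extensions of $\mathbb F_q$. Exceptional polynomials are permutation polynomials, and von zur Gathen (1991) proved the converse for $q\ge(\deg f)^4$.

Lidl & Mullen (1988) asked for the number $N_n(q)$ of permutation polynomials of degree $n$. Explicit answers come from classifications in small degrees. These begin with Dickson (1897) and reach degree 8; see Li, Chandler & Xiang (2010) and Fan (2018, 2019). Das (2002) and Kim & Kim (2013) relate the count to auxiliary systems of equations, and Konyagin & Pappalardi (2002) give an asymptotic formula for degrees close to $q$. We know of no formula for general $n$, even for large $q$.

A composition is exceptional exactly when its components are, so the structure theory concentrates on indecomposable polynomials. Let $p$ be the characteristic. Fried, Guralnick & Saxl (1993) showed that their degree is a prime, a power of $p$, or $p^e(p^e-1)/2$ with $p\le3$. Guralnick & Zieve (2010) and Guralnick, Rosenberg & Zieve (2010) completed the list for degrees that are not powers of $p$. The remaining degrees are settled in the preprints of Fan (2026) and Li (2026).

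To pass from this list to a count, one has to know the *collisions*, where different compositions give the same polynomial. In the *tame case* $p\nmid n$ they are governed by the theorems of Ritt (1922), as extended by Zannier (1993). Ziegler (2014) counts the tame decomposable polynomials by inclusion–exclusion over a normal form for multi-collisions, and we use this counting technique. In the *wild case* $p\mid n$, even the length of a complete decomposition is not unique (Dorey & Whaples 1974). This also happens for exceptional polynomials, see Example 3.5.

Our results hold in every characteristic.

- We classify the collisions of any number of indecomposable exceptional left components and give a normal form for them (Theorem 3.4).
- We obtain the exact number of exceptional polynomials of each degree over each finite field (Theorem 4.3).
- We deduce the value of $N_n(q)$ for all $n$ and all $q\ge n^4$ (Corollary 4.4).

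We take the classification of the indecomposables as given (Theorem 2.4). The two preprints of 2026 are needed only when $p^2\mid n$.

Section 2 introduces least common multiples and records the ramification of the indecomposables. Section 3 classifies the collisions. Its main step shows that, apart from shifted powers, colliding polynomials have the same ramification slope at infinity. Section 4 carries out the count.

## 2 Notation and Preliminaries

Throughout, $k=\mathbb F_q$ has characteristic $p$ and algebraic closure $\bar k$, the letter $\ell$ denotes a prime, and $\mu_d\subset\bar k$ is the group of $d$th roots of unity. The Dickson polynomials are defined by $D_n(y+z/y,z)=y^n+(z/y)^n$. A polynomial $f$ is *original* if $f(0)=0$ and *separable* if $f'\ne0$.

Let $\mathcal A$ be the absolute Galois group of $k(t)$, let $\mathcal G\trianglelefteq\mathcal A$ be that of $\bar k(t)$, and fix $\phi\in\mathcal A$ inducing $v\mapsto v^q$ on $\bar k$. For separable $f$, let $X_f$ be the set of roots of $f(x)-t$. The image of $\mathcal G$ in $\operatorname{Sym}(X_f)$ is the *geometric monodromy group* of $f$, and it is transitive. The group $\mathcal A$ is primitive on $X_f$ exactly when $f$ is indecomposable over $k$.

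**Fact 2.1.** *Let $f\in k[x]$ be separable of degree $n$.*

1. *(Cohen 1970; Guralnick, Tucker & Zieve 2007.) The following are equivalent: $f$ is exceptional; up to scalars, $X-Y$ is the only absolutely irreducible factor of $f(X)-f(Y)$ in $k[X,Y]$; every element of $\phi\mathcal G$ fixes exactly one point of $X_f$; every element of $\phi\mathcal G$ fixes at most one point of $X_f$.*
2. *(Lenstra; see Cohen & Fried 1995.) If $f$ is exceptional, then $\gcd(n,q-1)=1$.*
3. *(von zur Gathen 1991.) If $f$ permutes $k$ and $q\ge n^4$, then $f$ is exceptional.*

Let $E_n$ be the number of monic original exceptional polynomials of degree $n$. There are then $q(q-1)E_n$ exceptional polynomials of degree $n$ in all. Let $\mathcal E$ be the monoid, under composition, of the *separable* monic original exceptional polynomials, and let $\mathcal E_n$ consist of those of degree $n$. Every nonconstant polynomial is uniquely of the form $g(x^{p^i})$ with $g$ separable, so
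$$E_n=\sum_{p^i\mid n}\#\mathcal E_{n/p^i}.\tag{2.1}$$

Let $g$ be separable and exceptional. Since $g$ permutes $k$ and its degree is coprime to $q-1$, there is a unique linear $\tau\in k[x]$ with $g\circ\tau\in\mathcal E$. We write $[g]=g\circ\tau$.

### 2.1 Least common multiples

For $f,g\in\mathcal E$, we call $f$ a *multiple* of $g$ if $f=g\circ h$ with $h\in\mathcal E$. An *atom* is an indecomposable element of $\mathcal E$ of degree greater than 1. A finite set of atoms *collides* if it has a common multiple.

Let $x_f$ be the unique point of $X_f$ fixed by $\phi$. The next lemma is a polynomial version of the fiber product in the exceptional tower of Fried (2005).

**Lemma 2.2.**

1. *For $f,g\in\mathcal E$, the polynomial $f$ is a multiple of $g$ if and only if $k(x_g)\subseteq k(x_f)$. The cofactor $h$ is then unique.*
2. *Let $A\subset\mathcal E$ be finite and nonempty. Suppose that a separable monic original $F\in k[x]$, not necessarily exceptional, has a decomposition $F=g\circ h_g$ over $k$ for each $g\in A$. Then there is an element $\operatorname{lcm}A\in\mathcal E$ with $k(x_{\operatorname{lcm}A})=k(x_g:g\in A)$. Its multiples are the common multiples of $A$, and $F=\operatorname{lcm}A\circ h$ with $h$ monic original.*

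*Proof.* (1) If $f=g\circ h$, then $h(x_f)\in X_g$ is fixed by $\phi$. So $h(x_f)=x_g$, which determines $h$. Conversely, let $x_g=h(x_f)$ with $h\in k(x)$. Then $f=g\circ h$, so $h$ is a separable exceptional polynomial. It is monic by Fact 2.1(2), and original because $g$ permutes $k$.

(2) By Lüroth's theorem, $k(h_g:g\in A)=k(h)$ for a monic original polynomial $h$. Write $h_g=v_g\circ h$ and $F=f\circ h$. Then $f$ is monic original, $f=g\circ v_g$, and the $v_g$ generate $k(x)$. Hence $y\mapsto(v_g(y))_g$ is an equivariant injection $X_f\to\prod_gX_g$. Each element of $\phi\mathcal G$ therefore fixes at most one point of $X_f$, so $f\in\mathcal E$. Since $v_g(x_f)=x_g$, we may take $\operatorname{lcm}A=f$. ∎

We put $\operatorname{lcm}\varnothing=x$.

### 2.2 Subadditive polynomials

Let $d\ge1$ be coprime to $p$, and let $P=P_d>1$ be the least power of $p$ with $P\equiv1\pmod d$. Let $\mathcal L_d$ be the set of monic separable polynomials $\sum_ia_ix^{P^i}\in k[x]$. Each $L\in\mathcal L_d$ has the form $xR(x^d)$, and we put $S_L=xR(x)^d$. Then
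$$S_L(x^d)=L(x)^d,\qquad S_L\circ S_{M}=S_{L\circ M}.$$
Let $\mathcal S_d\subseteq\mathcal E$ be the monoid of the exceptional $S_L$ with $L\in\mathcal L_d$. For $d=1$ these are additive polynomials.

**Lemma 2.3.** *Let $L\in\mathcal L_d$.*

1. *$S_L$ is exceptional if and only if no nonzero root $v$ of $L$ has $v^d\in k$.*
2. *If $S_L=g\circ h$ with $g,h\in k[x]$ monic original, then $g=S_N$ and $h=S_M$ with $N,M\in\mathcal L_d$.*
3. *Every finite subset of $\mathcal S_d$ has an lcm, and it lies in $\mathcal S_d$.*

*Proof.* (1) This criterion is classical. The geometric components of $S_L(X)=S_L(Y)$ are the curves parametrized by $(u^d,(u+v)^d)$, where $L(v)=0$. Such a curve depends only on $v^d$, and its only point with $X=0$ is $(0,v^d)$. So it is defined over $k$ exactly when $v^d\in k$.

(2) Put $x=u^d$ and $t=L(u)^d$. The extension $\bar k(u)/\bar k(t)$ is Galois with group $V\rtimes\mu_d$, where $V=\ker L$ acts by translations. The subgroups containing $\mu_d$ are the $W\rtimes\mu_d$ with $W$ an $\mathbb F_P$-subspace of $V$. Hence $\bar k(h)=\bar k(S_M(x))$ with $M=\prod_{w\in W}(x-w)$ for such a $W$, and so $h=S_M$. The set $W=\{w:h(w^d)=0\}$ is stable under Frobenius, so $M\in\mathcal L_d$. Finally, $L=N\circ M$ with $N\in\mathcal L_d$, and $g=S_N$.

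(3) Choose a finite field $\mathbb F_{q^r}$ that contains $\mathbb F_P$ and the roots of all $L$ involved. Then $K=x^{q^r}-x$ equals $M\circ L$ for some $M\in\mathcal L_d$. As $K$ commutes with $L$, we get $L\circ M\circ L=K\circ L$, so $K=L\circ M$. Now apply Lemma 2.2(2) to $F=S_K$, and then part (2). ∎

### 2.3 The atoms and their ramification

We call $Q=p^e$ *admissible* if $p\in\{2,3\}$, the exponent $e\ge3$ is odd, and $\mathbb F_Q\cap k=\mathbb F_p$. The following statement combines Theorem 1.2 and Corollary 1.3 of Guralnick, Rosenberg & Zieve (2010) with Theorem 1.2 of Li (2026); see also Fan (2026).

**Theorem 2.4.** *The atoms are exactly the $[c+\beta g]$ with $c\in k$, $\beta\in k^\times$, and $g$ of one of the following types.*

- **(C)** *$x^\ell$, where $\ell\nmid q(q-1)$.*
- **(D)** *$D_\ell(x,z)$, where $\ell\nmid q(q^2-1)$ and $z\in k^\times$.*
- **(S)** *An indecomposable element of $\mathcal S_d$ of degree greater than 1, for some $d$.*
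- **(H)** *For a power $Q>2$ of $p$ and $\alpha\in k^\times\setminus(k^\times)^{Q-1}$,*
$$x^{Q^2}+\alpha^{Q+1}x+\alpha^Q+\alpha^{Q+1}-\alpha x\,D_{Q-1}(x^Q+\alpha x+\alpha,\ \alpha x^{Q+1}).$$
- **(P1)** *For $p=2$, admissible $Q=2^e$, $jm=Q+1$, and $\alpha\in k^\times$,*
$$x\Big(\sum_{0\le i<e}(\alpha x^j)^{2^i-1}\Big)^m.$$
- **(P2)** *For $p=3$, admissible $Q$, $4jm=Q+1$, and a nonsquare $\alpha\in k^\times$,*
$$x\,(x^{2j}-\alpha)^m\left(\frac{(x^{2j}-\alpha)^{(Q-1)/2}+\alpha^{(Q-1)/2}}{x^{2j}}\right)^{2m}.$$
- **(P3)** *For $p=2$, admissible $Q$, $\alpha\in k\setminus\mathbb F_2$, and $T(x)=x+x^2+x^4+\dots+x^{Q/2}$,*
$$\Big(\frac{T(x)+\alpha}{x}\Big)^Q\left(T(x)+\frac{T(x)+\alpha}{\alpha+1}\,T\Big(\frac{x(\alpha^2+\alpha)}{(T(x)+\alpha)^2}\Big)\right).$$

*In types H and P3, different values of $\alpha$ give polynomials that are inequivalent under composition with linear polynomials on both sides.*

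In (P2), the published condition is that $\alpha$ has even order modulo $2j$th powers. Since $j$ is odd, this says that $\alpha$ is a nonsquare. Type H is due to Guralnick & Müller (1997) for odd $p$. Type P1 is due to Müller (1994) and Cohen & Matthews (1994), and type P2 to Lenstra & Zieve (1996). *Type P* means one of P1, P2, P3.

In types C, D, S, P1 and P2, rescaling $x$ turns $\beta g$ into a polynomial of the same type. There we take $\beta=1$ and call $c$ the *center*. For type D we put $\omega=z^\ell$, which determines $z$. For type S with $d=1$ the center is irrelevant, since $[c+g]=g$.

We need an invariant at infinity. Let $g$ be separable of degree $n$, and restrict the complex permutation representation on $X_g$ to an inertia group at $t=\infty$. It has $n$ *slopes* (breaks), whose sum is the Swan conductor $\sigma(g)$; see Serre (1979) and Katz (1988, Chapter 1). By Riemann–Hurwitz, the different exponent at infinity is $2n-2-\deg g'$. It equals the Artin conductor $n-1+\sigma(g)$, so
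$$\sigma(g)=n-1-\deg g'.\tag{2.2}$$
We write $\lambda(g)$ for the largest slope and $n_0$ for the part of $n$ coprime to $p$.

**Proposition 2.5.** *An atom $g$ of degree $n$ has $n_0$ slopes equal to $0$ and $n-n_0$ slopes equal to $\lambda(g)$. Its ramification is as follows.*

| type | $n$ | finite branch points | multiplicities over each | $\deg g'$ | $\lambda(g)$ |
|---|---|---|---|---|---|
| C | $\ell$ | $c$ | $\ell$ | $\ell-1$ | $0$ |
| D | $\ell$ | $c\pm2\sqrt\omega$ | 1 once, otherwise 2 | $\ell-1$ | $0$ |
| S | power of $p$ | $c$; none if $d=1$ | 1 once, otherwise $d$ | $(n-1)(1-\frac1d)$ | $\frac1d$ |
| H | $Q^2$ | at most two | 1 for $Q$ roots, otherwise 2 | $n-Q$ | $\frac1{Q+1}$ |
| P1 | $\frac{Q(Q-1)}2$ | $c$; none if $m=1$ | 1 once, otherwise $m$ | $(n-1)(1-\frac1m)$ | $\frac j{Q-1}$ |
| P2 | $\frac{Q(Q-1)}2$ | $c$ | 1 once, $m$ for $2j$ roots, otherwise $2m$ | $n-1-j(Q-1)$ | $\frac{2j}{Q-1}$ |
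| P3 | $\frac{Q(Q-1)}2$ | one | 1 for $Q/2$ roots, otherwise 2 | $n-\frac Q2$ | $\frac1{Q-1}$ |

*The geometric monodromy group $G$ is $\mathrm{PSL}_2(Q)$ in type P. Otherwise $G=V\rtimes G_0$ with $V$ abelian and regular. In types C, D, S and H, respectively, $G_0$ is trivial, of order 2, equal to $\mu_d$, and dihedral of order $2(Q+1)$.*

*Proof.* It suffices to treat the polynomials $g$ listed in Theorem 2.4.

*Types C, D and S.* The first two are classical. In type D, the Galois closure is $\bar k(y)$ with $x=y+z/y$ and $t=y^\ell+\omega/y^\ell$. In type S, it is the field $\bar k(u)$ in the proof of Lemma 2.3. Moreover, $S_L'=R(0)R^{d-1}$ and $xR$ is squarefree.

*Type P.* The groups are determined by Cohen & Matthews (1994), Lenstra & Zieve (1996), and Guralnick, Rosenberg & Zieve (2010). In type P1, write $g=xW^m$. Then $xW$ is squarefree, and logarithmic differentiation gives $g'=W^{m-1}$. In type P2, write $g=xZ^mW^{2m}$ with $Z=x^{2j}-\alpha$. Then $xZW$ is squarefree and $g'=-\alpha^{(Q-1)/2}Z^{m-1}W^{2m-1}$.

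In type P3 there is exactly one finite branch point. Its inertia group has order 2 and its second ramification group is trivial (Guralnick & Zieve 2010, Lemma 2.7). The point stabilizer is dihedral of order $2(Q+1)$, so it contains $Q+1$ of the $Q^2-1$ conjugate involutions of $G$. An involution therefore fixes $n(Q+1)/(Q^2-1)=Q/2$ points. Each of its 2-cycles has different exponent 2.

*Type H.* The first two terms of $D_{Q-1}$ give
$$g=x^{Q^2}-\alpha x^{Q^2-Q+1}+\alpha^2x^{Q^2-2Q+1}+\text{lower terms},\tag{2.3}$$
so $\deg g'=n-Q$. Let $\kappa^2=\alpha$, put $w_1=y_1^Q-\kappa y_2$ and $w_2=y_2^Q-\kappa y_1$, and consider the curve $w_1w_2=-\alpha$ in the $(y_1,y_2)$-plane. On this curve put $x=y_1y_2$. Then $\kappa y_1^{Q+1}$ and $\kappa y_2^{Q+1}$ have sum $x^Q+\alpha x+\alpha$ and product $\alpha x^{Q+1}$, and expanding gives
$$g(x)=\kappa^Q\,(w_1^{Q+1}+w_2^{Q+1}).$$

The additive map $(y_1,y_2)\mapsto(w_1,w_2)$ is étale, with kernel $V$ of order $Q^2$. Let $G_0$ be the dihedral group generated by the swap of $y_1,y_2$ and the rotations $(y_1,y_2)\mapsto(\zeta y_1,\zeta^{-1}y_2)$ with $\zeta\in\mu_{Q+1}$. It fixes $x$, and the quotient of the hyperbola $w_1w_2=-\alpha$ by $G_0$ is the $t$-line. Comparing degrees identifies $X_g$ with $(V\rtimes G_0)/G_0$. Thus $G$ is a transitive subgroup of $V\rtimes G_0$ that maps onto $G_0$. The rotations act irreducibly on $V$, because $\mathbb F_p(\mu_{Q+1})=\mathbb F_{Q^2}$. Since $\#G_0<Q^2$, it follows that $G=V\rtimes G_0$.

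A nontrivial inertia group over a finite point meets $V$ trivially and maps onto a group generated by a reflection. Each reflection fixes $Q$ elements of $V$, so the inertia group has $0$ or $Q$ fixed points on $X_g$. The value $0$ would force $p=2$ and $\deg g'\ge n$, which is impossible.

*Slopes.* Types C and D are tame at infinity. In the other types, let $I\le G$ be an inertia group at infinity and $U$ its wild subgroup. Since $I$ is transitive, $U$ has $n_0$ orbits, so exactly $n_0$ slopes vanish. We claim that $U$ is minimal normal in the decomposition group.

- In type S, we have $U=V$, and the decomposition group is the whole image of $\mathcal A$, which is primitive.
- In type H, we have $I=V\rtimes\mu_{Q+1}$, and $V$ is irreducible.
- In type P, the order of $I$ is divisible by $Q(Q-1)/2$ and $U\neq1$. So $I$ lies in a Borel subgroup and contains a split torus, which acts irreducibly on the unipotent radical.

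The higher ramification groups are normal in the decomposition group. Hence there is a single positive break, and $\lambda(g)=\sigma(g)/(n-n_0)$. The last column follows from (2.2). ∎

The table shows that the seven types are disjoint. We use two further consequences.

- An atom not of type C has a simple root in every fiber over $\bar k$.
- In type P, the denominator of $\lambda(g)$ in lowest terms is $n_0>1$.

## 3 Normal Form for Exceptional Collisions

We first show that the lcm of two atoms is their full fiber product. We then compare ramification to find the colliding pairs. These determine all colliding sets.

### 3.1 Linear disjointness

**Lemma 3.1.** *If $a\neq b$ are atoms, then $\mathcal G$ is transitive on $X_a\times X_b$.*

*Proof.* The kernels $N_a$ and $N_b$ of $\mathcal G$ on $X_a$ and $X_b$ are normal in $\mathcal A$. By primitivity, $N_a$ is transitive or trivial on $X_b$, and in the first case we are done. By symmetry, we may therefore assume $N_a=N_b$. We show that the point stabilizers of the two actions of $G=\mathcal G/N_a$ are conjugate.

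If $G=\mathrm{PSL}_2(Q)$, both have index $Q(Q-1)/2$. By Dickson's list of subgroups, they are normalizers of nonsplit tori, hence conjugate.

Otherwise $G=V\rtimes G_0$ in each action. The Fitting subgroup of $G$ is a nilpotent normal subgroup of a primitive group. Its center is transitive, so it is regular and equals $V$. Both stabilizers are thus complements to the same subgroup $V$. If $\#V$ is coprime to $\#G_0$, they are conjugate by Schur–Zassenhaus. If not, both atoms have type H and $p=2$. Each stabilizer is then the normalizer of a Hall subgroup of order $Q+1$, and these subgroups are conjugate.

It follows that $b=a\circ\tau$ for a linear $\tau\in\bar k[x]$. The set of these $\tau$ is a torsor under the finite group $\Gamma=\{\gamma\in\bar k[x]:a\circ\gamma=a\}$. Since $a$ permutes $k$, Frobenius fixes only the identity of $\Gamma$. So $\gamma\mapsto\phi(\gamma)^{-1}\circ\gamma$ is injective on $\Gamma$, hence bijective, and the torsor contains an element defined over $k$. This gives $a=b$, a contradiction. ∎

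### 3.2 Collisions of two atoms

In this subsection, $a\ne b$ are colliding atoms of degrees $n_a$ and $n_b$, and
$$f=\operatorname{lcm}\{a,b\}=a\circ u=b\circ v.$$
By Lemmas 2.2 and 3.1, we have $X_f\cong X_a\times X_b$. The cover $u$ is the pullback of $b$ along $a$, and $\deg u=n_b$.

For a separable polynomial $g$ and $c\in\bar k$, let $\delta_c(g)$ be the sum of the different exponents $\operatorname{ord}_y g'$ over the roots $y$ of $g-c$. Then
$$\sum_{y\in\bar k}\delta_y(u)=\deg u'\le n_b-1.\tag{3.1}$$
For a root $y$ of $a-c$, we have
$$\delta_y(u)=\delta_c(b)\tag{3.2}$$
in each of two situations. The first is that $y$ is a simple root, where the local field does not change. The second is that all multiplicities of $b-c$ are coprime to $p$ and to the multiplicity of $y$, where Abhyankar's lemma applies.

**Lemma 3.2.** *If neither $a$ nor $b$ has type C, then $\lambda(a)=\lambda(b)$.*

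*Proof.* Suppose that $\lambda(b)>\lambda(a)$, and let $r>0$ be the number of positive slopes of $b$. All of them equal $\lambda(b)$.

The permutation representation of $f$ is the tensor product of those of $a$ and $b$. The tensor product of two pieces of different slopes has the larger slope (Katz 1988, Lemma 1.3), and the tensor product of two tame pieces is tame. Thus
$$\sigma(f)=r\,n_a\lambda(b)+(n_b-r)\,\sigma(a).$$
The chain rule and (2.2) give $\sigma(f)=n_b\,\sigma(a)+\sigma(u)$. Since $\sigma(a)\le(n_a-1)\lambda(a)$, we obtain
$$\sigma(u)=r\big(n_a\lambda(b)-\sigma(a)\big)>r\lambda(b)=\sigma(b).$$
This means $\deg u'<\deg b'$. But every fiber of $a$ contains a simple root, so (3.2) gives $\deg u'\ge\deg b'$. ∎

**Proposition 3.3.** *Up to interchanging $a$ and $b$, one of the following holds.*

1. *Both have type C and the same center.*
2. *We have $b=[c+x^\ell]$. The atom $a$ has center $c$, and it has type S with $\ell\mid d$, or type P1 or P2 with $\ell\mid m$.*
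3. *Both have type D and the same $(c,\omega)$.*
4. *Both have type S and the same $d$, and the same center if $d>1$.*

*Proof.* Suppose first that $b=[c+x^\ell]$. By (3.1) and (3.2), at most one root of $a-c$ has multiplicity coprime to $\ell$. As $\ell$ is odd, Proposition 2.5 leaves only (1) and (2). From now on neither atom has type C, and $\lambda=\lambda(a)=\lambda(b)$.

*Case $\lambda=0$.* Both atoms have type D, and $\deg b'=n_b-1$. By (3.1) and (3.2), over each finite branch point of $b$ the polynomial $a$ has exactly one simple root. Moreover, $u$ is unramified over all other finite points. So $a$ and $b$ have the same finite branch points. For odd $p$ this gives (3).

For $p=2$ it gives a common center $c$. The field $\bar k(y)$ is étale over $\bar k(y^\ell)$ above $c$. So the local field of a Dickson atom at a double root over $c$ is generated over $\bar k((t-c))$ by a root of $Y^2+(t-c)Y+\omega$. Equivalently, it is generated by a root of
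$$Y^2+Y=\sqrt\omega/(t-c),$$
and different $\omega$ give different fields. Since $u$ is unramified over the double roots of $a-c$, the fields for $a$ and $b$ agree. This is (3).

*Case $\lambda>0$.* Suppose that both atoms have type P. Their degrees have the same part $n_0>1$ coprime to $p$, namely the denominator of $\lambda$. Inertia at infinity is transitive on $X_f\cong X_a\times X_b$. Passing to orbits of wild inertia, a cyclic group would act transitively on the product of two orbits of length $n_0$. This is impossible.

So one atom has type S or H, and $\lambda=1/d$ for an integer $d$. If $d=1$, both atoms are additive, and (4) holds. Let $d\ge2$. Then (2.2) gives
$$\deg a'\ge(n_a-1)/2,\qquad\deg b'\ge(n_b-1)/2.$$
An atom of type H or P3 has at least three simple roots in every fiber. If $a$ were such an atom, (3.2) would give $\deg u'\ge3\deg b'>n_b-1$, against (3.1). By symmetry, neither atom has type H or P3.

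We may now assume that $b$ has type S, with parameter $d$ and center $c$. Since $\delta_c(b)\ge(n_b-1)/2$, at most two roots of $a-c$ have multiplicity coprime to $d$.

If $a$ has type S, it has the same $d$ and $n_a\ge3$. So $c$ is its branch point, which is (4).

If $a$ has type P1 or P2, then $d$ is the denominator of $\lambda(a)$, an odd divisor of $Q-1$. All multiplicities of $a-c$ divide $Q+1$ and are therefore coprime to $d$. But $a-c$ has more than two distinct roots, a contradiction. ∎

### 3.3 Collisions of many atoms

**Theorem 3.4** (Normal form). *A finite nonempty set $A$ of atoms collides if and only if one of the following holds.*

1. *(Isolated case) $A$ is a single atom of type H or P3.*
2. *(Dickson case) $A$ consists of atoms of type D with the same $(c,\omega)$. If $r$ is the product of their degrees and $z\in k$ satisfies $z^r=\omega$, then*
$$\operatorname{lcm}A=[c+D_r(x,z)].$$
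3. *(Power case) $A=\{[c+x^\ell]:\ell\mid r\}\cup B$, where $r\ge1$ is squarefree and coprime to $q(q-1)$, and $B$ is one of the following:*
   - *the empty set, in which case we put $g=x$;*
   - *a nonempty set $\{[c+g_i]\}$ with atoms $g_i\in\mathcal S_d$ and $r\mid d$, in which case we put $g=\operatorname{lcm}\{g_i\}\in\mathcal S_d$;*
   - *a single atom $[c+g]$ of type P1 or P2 with $r\mid m$.*

   *Then*
$$\operatorname{lcm}A=[c+g(x^r)].$$

*Proof.* Any two elements of a colliding set collide, so Proposition 3.3 shows that the conditions are necessary.

In case (2), the identity $D_r(x,z)=D_\ell(D_{r/\ell}(x,z),z^{r/\ell})$ shows that $[c+D_r(x,z)]$ is a common multiple. It is the least one, since the degree of every common multiple is divisible by $r$.

In case (3), Lemma 2.3(3) provides $g$ when $B$ has type S. In all three subcases, the common multiples of $B$ are the multiples of $[c+g]$, and $g=xw^r$ for some $w\in k[x]$. Therefore
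$$c+g(x^r)=c+\big(x\,w(x^r)\big)^r.$$
This polynomial is exceptional and yields a common multiple of $A$ of degree $r\deg g$. The degree of every common multiple is divisible by $r$ and by $\deg g\equiv1\pmod r$. So this multiple is the least one. ∎

**Example 3.5.** Over $\mathbb F_2$, let $L=x^4+x^2+x$ and $S=x(x^5+x+1)^3$. Then $S$, $L$ and $x^3$ are atoms, and
$$\operatorname{lcm}\{S,x^3\}=S\circ x^3=x^3\circ L\circ L.$$
This exceptional polynomial of degree 48 has complete decompositions of lengths 2 and 3. The identity is of the kind found by Dorey & Whaples (1974).

## 4 Exact Counting of Exceptional Polynomials

Two ingredients remain: the number of atoms of each type other than S, and the number of elements of $\mathcal S_d$ of each degree.

**Proposition 4.1.** *For a fixed degree, and for fixed $m$ in types P1 and P2, the numbers of atoms are as follows.*

| C | D | H | P1 | P2 | P3 |
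|---|---|---|---|---|---|
| $q$ | $q(q-1)$ | $q(q-1)\eta_Q$ | $q(q-1)$ | $q(q-1)/2$ | $q(q-1)(q-2)$ |

*Here $\eta_Q=(q-1)\big(1-1/\gcd(q-1,Q-1)\big)$.*

*Proof.* *Types C and D.* The polynomial $c+g$ is the only monic polynomial of the form $[c+g]\circ\tau$, with $\tau\in k[x]$ linear, that has no term in $x^{\ell-1}$. So the atom determines $c$ and $z$.

*Types P1 and P2.* We show that $c+g_\alpha=c^*+g_{\alpha^*}(\gamma x+\varepsilon)$ implies $(c,\alpha)=(c^*,\alpha^*)$. We first prove $\varepsilon=0$.

- For $m>1$, the point $0$ is the only simple root over the branch point.
- For type P1 with $m=1$, the exponents of $g_\alpha$ are $Q(2^i-1)+2^i$ with $0\le i<e$. The coefficient of $x^{Q(Q/2-1)}$ is zero on the left and a nonzero multiple of $\varepsilon^{Q/2}$ on the right.
- For type P2 with $m=1$, the simple roots over the branch point are those of $x^{2j+1}-\alpha x$. Here $2j+1=3i$ with $i>1$ and $3\nmid i$. After the substitution, the coefficient of $x^{3i-3}$ is a nonzero multiple of $\varepsilon^3$, and it must vanish.

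Hence $\varepsilon=0$ and $c=c^*$. The linear coefficient in type P1, and the leading coefficient with Fact 2.1(2) in type P2, give $\gamma=1$. Then $\alpha=\alpha^*$.

*Types H and P3.* There are $\eta_Q$ and $q-2$ inequivalent values of $\alpha$, respectively. It remains to show that $g(\gamma x+\varepsilon)=\beta g+c$ forces $(\beta,c)=(1,0)$.

In type H, comparing the coefficients of $x^{Q^2-Q}$ with (2.3) gives $\varepsilon=0$. The second and third terms of (2.3) then give $\gamma^Q=1$, so $\gamma=1$.

In type P3, the map $t\mapsto\beta t+c$ fixes the branch point $c_0$ and preserves the quadratic local extension there. This extension has trivial second ramification group. So it is given by $Y^2+Y=\rho/(t-c_0)$ for a unique $\rho\in\bar k^\times$. Hence $\beta=1$ and $c=0$. ∎

For $d$ coprime to $p$, define $q_d$, $h_d$ and $\nu_d$ by
$$\mathbb F_{q_d}=k\cap\mathbb F_{P_d},\qquad q=q_d^{\,h_d},\qquad\nu_d=\frac{q_d-1}{\gcd\big(q_d-1,(P_d-1)/d\big)},$$
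and define the formal Dirichlet series
$$Z_d(s)=\frac{1-qP_d^{-s}}{1-P_d^{-s}}\prod_{0\le i<h_d}\big(1-q_d^{\,i}P_d^{-s}\big)^{-\nu_d}.$$

**Proposition 4.2.** *We have $\sum_{g\in\mathcal S_d}(\deg g)^{-s}=1/Z_d(s)$.*

*Proof.* Write $P=P_d$, $h=h_d$, $k_0=\mathbb F_{q_d}$ and $T=P^{-s}$. As in Ore (1933), the map $L\mapsto\ker L$ identifies $\mathcal L_d$ with the finite $\mathbb F_P$-subspaces $V\subset\bar k$ that are stable under $\phi$. Counting coefficients gives
$$\sum_VT^{\dim V}=\frac{1-T}{1-qT}.\tag{4.1}$$

Let $r=[\mathbb F_P:k_0]$ and $\Phi=\phi^r$, so that $\Phi$ is $\mathbb F_P$-linear on $\bar k$. Let $\mathrm N$ be the norm from $\mathbb F_P$ to $k_0$. The group $\Gamma=\mathrm N(\mu_d)=(k_0^\times)^{(P-1)/d}$ has order $\nu_d$.

By Lemma 2.3(1), $S_L$ fails to be exceptional exactly when $\phi v=\zeta v$ for some nonzero $v\in V$ and some $\zeta\in\mu_d$. In that case $\Phi v=\mathrm N(\zeta)v$. Conversely, if $\Phi$ has the eigenvalue $\mathrm N(\zeta)$ on $V$, then Hilbert's Theorem 90 gives a nonzero vector fixed by $\zeta^{-1}\phi$ in the eigenspace. So $S_L$ is exceptional if and only if $\Phi$ has no eigenvalue in $\Gamma$ on $V$.

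The primary components of the torsion $k_0[\Phi]$-module $\bar k$ are stable under $\mathbb F_P$ and $\phi$. Every $V$ is the direct sum of its intersections with them. Hence (4.1) is the product of the desired series and of one series for each $\gamma\in\Gamma$. The latter counts the $V$ inside $B_\gamma=\bigcup_i\ker\pi^i$, where $\pi=\Phi-\gamma$. It suffices to show that it equals $\prod_{0\le i<h}(1-q_d^{\,i}T)^{-1}$.

The ring $\mathbb F_P[[\pi]]$ acts on $B_\gamma$. Choose a unit $\theta$ of this ring whose norm to $k_0[[\pi]]$ is $\gamma+\pi$. Then $\psi=\theta^{-1}\phi$ is semilinear, commutes with $\pi$, and satisfies $\psi^r=1$. A subspace is stable under $\phi$ exactly when it is stable under $\pi$ and $\psi$. By Galois descent, the $V\subset B_\gamma$ correspond to the finite $k_0[[\pi]]$-submodules of the fixed module $B_\gamma^\psi$, and dimension corresponds to length.

Now $\pi$ is surjective on $B_\gamma$, and its kernel has $q^r=P^h$ elements. Thus $B_\gamma^\psi\cong\big(k_0((\pi))/k_0[[\pi]]\big)^h$. By duality, its submodules of a given length correspond to the sublattices of $k_0[[\pi]]^h$ of that colength. Counting Hermite normal forms gives the required product, which is Hey's classical formula. ∎

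We now state the main result. Put
$$C(s)=\prod_{\ell\nmid q(q-1)}(1-\ell^{-s}),\qquad D(s)=\prod_{\ell\nmid q(q^2-1)}(1-\ell^{-s}),\qquad\Pi_m(s)=\prod_{\substack{\ell\mid m\\ \ell\nmid q-1}}(1-\ell^{-s}).$$
For admissible $Q$, put
$$\Theta_Q(s)=\begin{cases}q-2+\sum_{m\mid Q+1}\Pi_m(s)&\text{if }p=2,\\[4pt]\frac12\sum_{m\mid(Q+1)/4}\Pi_m(s)&\text{if }p=3.\end{cases}$$

**Theorem 4.3.** *Over every finite field $\mathbb F_q$, we have the identity of formal Dirichlet series*
$$\sum_{n\ge1}\frac{E_n}{n^s}=\frac1{(1-p^{-s})\,M(s)},$$
*where*
$$\begin{aligned}M(s)={}&Z_1(s)+q\big(C(s)-1\big)+q(q-1)\big(D(s)-1\big)+q\sum_{d\ge2,\ p\nmid d}\Pi_d(s)\big(Z_d(s)-1\big)\\&-q(q-1)\sum_{Q=p^e>2}\frac{\eta_Q}{Q^{2s}}-q(q-1)\sum_{Q\text{ admissible}}\frac{\Theta_Q(s)}{\big(Q(Q-1)/2\big)^s}.\end{aligned}$$

Since $P_d>d$, each coefficient of $M$ is a finite sum. The last sum is empty for $p\ge5$.

*Proof.* Every $f\in\mathcal E$ other than $x$ is a multiple of some atom. Summing $(-1)^{\#A}$ over all sets $A$ of atoms of which $f$ is a common multiple therefore gives $1$ for $f=x$, and $0$ otherwise. By Lemma 2.2, the common multiples of a colliding set $A$ are the distinct polynomials $\operatorname{lcm}A\circ h$ with $h\in\mathcal E$. Inclusion–exclusion, in the form of Möbius inversion in a monoid (Cartier & Foata 1969), now gives
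$$\Big(\sum_{A\text{ colliding}}\frac{(-1)^{\#A}}{(\deg\operatorname{lcm}A)^s}\Big)\Big(\sum_{n\ge1}\frac{\#\mathcal E_n}{n^s}\Big)=1.\tag{4.2}$$
By (2.1), it remains to show that the first factor is $M(s)$.

By Lemma 2.3, the same argument applies inside $\mathcal S_d$. With Proposition 4.2, it shows that the nonempty sets of atoms of $\mathcal S_d$ contribute $Z_d(s)-1$. Theorem 3.4 and Proposition 4.1 now give the following contributions, from disjoint families of sets.

- The empty set and the sets of additive atoms contribute $Z_1(s)$.
- The nonempty sets of atoms of type C contribute $C(s)-1$ for each of the $q$ centers.
- The Dickson case contributes $D(s)-1$ for each of the $q(q-1)$ pairs $(c,\omega)$.
- The power case with $B$ of type S and $d\ge2$ contributes $\Pi_d(s)(Z_d(s)-1)$ for each center. The factor $\Pi_d$ is the signed sum over the choices of $r$.
- The power case with a given atom of type P1 or P2 and degree $n$ contributes $-\Pi_m(s)\,n^{-s}$.
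- Each atom of type H or P3 and degree $n$ contributes $-n^{-s}$.

Their sum is $M(s)$. ∎

**Corollary 4.4.** *For all $n\ge1$ and all prime powers $q\ge n^4$,*
$$N_n(q)=q(q-1)E_n,$$
*with $E_n$ given by Theorem 4.3. If $p\nmid n$, then $E_n$ is the coefficient of $n^{-s}$ in*
$$\frac1{1-q^2+q\,C(s)+q(q-1)D(s)}.$$

*Proof.* A permutation polynomial of degree $n$ is $g(x^{p^i})$ for a separable permutation polynomial $g$, and $g$ is exceptional by Fact 2.1(3). For the second claim, discard the terms of Theorem 4.3 whose index is divisible by $p$. ∎

The formula is easy to evaluate. Write $M(s)=\sum_rM_r\,r^{-s}$. Then $\#\mathcal E_1=1$, and for $n>1$,
$$\#\mathcal E_n=-\sum_{r\mid n,\ r>1}M_r\,\#\mathcal E_{n/r}.$$
Equation (2.1) then gives $E_n$. The products in $Z_d$ are expanded by the identity
$$\prod_{0\le i<h_d}(1-q_d^{\,i}T)=\sum_{r\ge0}(-T)^r\prod_{0\le i<r}\frac{q-q_d^{\,i}}{q_d^{\,i+1}-1}.$$
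Table 1 lists some values.

**Table 1.** Some values of $E_n$.

| $n$ | condition on $q$ | $E_n$ |
|---|---|---|
| 4 | $p=2$ | $(q^2+2)/3$ |
| 5 | $p=5$ | $(2q^2+q+1)/4$ |
| 8 | $p=2$ | $(6q^3+7q^2+8)/21$ |
| 9 | $p=3$ | $(14q^3+q^2-2q+3)/16$ |
| 28 | $p=2$ and $7\nmid q-1$ | $(2q^4+3q^3+q^2-3q)/3$ |
| 35 | $\gcd(35,\,q(q^2-1))=1$ | $2q^4-q^2$ |

## 5 Conclusion

We have classified the collisions of indecomposable exceptional polynomials and counted the exceptional polynomials of every degree over every finite field. For each $n$, this determines $N_n(q)$ for all but finitely many $q$. For $q<n^4$, our formula gives only a lower bound on the number of permutation polynomials, and the problem of Lidl and Mullen remains open in that range.

The proof of Lemma 3.2 applies to any two linearly disjoint polynomials that have a single positive slope and a simple root in every fiber. It may therefore help with wild collisions of polynomials that are not exceptional.
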